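\documentclass[twocolumn,amsmath,amssymb,nofootinbib]{revtex4-1}
\usepackage{hyperref}
\DeclareMathOperator{\arsinh}{arsinh}
\begin{document}

\title{Accelerated observers and the completeness of spherically symmetric spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A spacetime in which no freely falling observer meets an end may still allow a rocket to do so. We determine when this happens in static, spherically symmetric geometries extended through finitely many horizons, with no restriction on the direction or time dependence of the thrust. Completeness of all observers with finite integrated acceleration is characterized by a single system of two ordinary differential equations. For bounded acceleration we obtain a necessary and sufficient condition in closed form when the areal radius is asymptotically monotonic. Both notions reduce to timelike geodesic completeness if the metric functions do not oscillate, or if the null convergence condition holds. In general they do not. We construct a globally hyperbolic, geodesically complete black hole with bounded curvature invariants in which any infalling observer can leave the spacetime in finite proper time, using arbitrarily little acceleration and fuel, while all such rockets with constant angular momentum are complete.
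\end{abstract}
\maketitle

\section{Introduction}

The singularity theorems \cite{Penrose,HE} detect the breakdown of a spacetime through the existence of an incomplete causal geodesic. Restoring geodesic completeness has accordingly become the first test for any model of a nonsingular black hole, and the ways of doing so in spherical symmetry have been classified \cite{CDLV,Lima}.

This test is not conclusive. Geroch \cite{Geroch} found a geodesically complete spacetime containing an inextendible timelike curve of bounded acceleration and finite length, and Beem \cite{Beem} showed that this can occur in a globally hyperbolic one. A rocket can follow such a curve because its fuel requirement is set by the integral of the acceleration over proper time \cite{Malament}. Chakrabarti, Geroch and Liang \cite{CGL} bounded the change of the Killing energy in terms of this integral, and concluded that no rocket reaches the Reissner-Nordstr\"om singularity. For cosmologies with a single scale factor, completeness was analyzed by S\'anchez \cite{Sanchez}.

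For nonsingular black holes the problem was taken up by Olmo, Rubiera-Garcia and Sanchez-Puente \cite{ORS}. They derived a master equation for radially accelerated motion with constant angular momentum, and used it to argue that particles driven by Coulomb-like forces are complete in two wormhole geometries of Palatini gravity. More recently, Lima Junior, Magalh\~aes, Olmo and Rubiera-Garcia \cite{Lima} argued along the same lines that, for metric functions with power-law behavior, the mechanisms which restore geodesic completeness also work for bounded acceleration. Completeness, however, is a statement about every possible thrust, and these works do not provide a criterion that decides it for a general geometry.

The purpose of this paper is to supply such a criterion and to use it. Our main result, Eqs.~(\ref{master}) and (\ref{S}), is a necessary and sufficient condition for the completeness of all observers with finite integrated acceleration. This class contains the bounded accelerations as well as integrable unbounded ones. We then prove that timelike geodesic completeness is enough for non-oscillating metrics, which include the power laws, and for metrics obeying the null convergence condition. Finally, we show that it is not enough in general, even for a black hole with a Schwarzschild exterior and bounded curvature invariants. The incomplete observers of this example must change their angular momentum, so the equation of Ref.~\cite{ORS} cannot detect them.

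The criteria are derived in Sec.~\ref{sec:II}. In Sec.~\ref{sec:III} we compare them with geodesic completeness and apply them to the geometries of Ref.~\cite{ORS}. Sec.~\ref{sec:IV} contains our conclusions, and the behavior at horizons is treated in the Appendix.

\section{Observers with arbitrary acceleration}\label{sec:II}

\subsection{Geometries and notions of completeness}\label{sec:setting}

We fix a unit of length and write the metric as
\begin{equation}\label{metric}
g=-A(y)dt^2+\frac{dy^2}{A(y)}+r^2(y)d\Omega^2 ,
\end{equation}
where $A$ and $r>0$ are smooth on an interval $I=(y_-,y_+)$, finite or not. We assume throughout that $A$ has finitely many zeros, of any order. These horizons divide the geometry into \emph{blocks}. We call $y_\pm$ the \emph{ends}, and say that an end is \emph{static} if $A>0$ in the adjacent block and \emph{cosmological} if $A<0$ there.

By the spacetime we mean the standard time-oriented extension of (\ref{metric}) through its horizons \cite{Walker,KS}. The function $y$, the Killing field $\xi=\partial_t$ and the rotation generators $K_i$ are defined on all of it, and we shall need only the following properties.
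\begin{enumerate}
\item[(i)] Each block is continued through each adjacent horizon in both Eddington-Finkelstein charts $(v,y)$, with $v=t\pm\int dy/A$.
\item[(ii)] If $y_h$ is a simple zero of $A$ and $\delta$ is small, each component of the set $|y-y_h|<\delta$ is a full Kruskal region. There $y-y_h$ is a strictly monotonic function of $UV$ that vanishes at $UV=0$, and $U,V$ increase to the future.
\item[(iii)] If a static block closes off at $r=0$ with a $C^2$ metric and $A>0$, this \emph{regular center} is included in the block.
\end{enumerate}

An observer is a $C^1$, piecewise $C^2$ timelike curve, future or past directed, parameterized by proper time $s\in[0,s_*)$. A dot means $d/ds$. We denote its velocity by $u$, its acceleration by $\alpha=\nabla_uu$ and the norm of $\alpha$ by $k$. The integrated acceleration
\begin{equation}
F(s)=\int_0^sk\,ds' , \qquad F\equiv F(s_*) ,
\end{equation}
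will be called the \emph{fuel}, since the ratio of initial to final mass of an ideal photon rocket is $e^F$.

An observer is \emph{incomplete} if $s_*<\infty$ and it has no endpoint in the spacetime. The spacetime is \emph{finite-fuel complete} if no observer with $F<\infty$ is incomplete, and \emph{b.a.\ complete} if no observer with bounded $k$ is incomplete. The first property implies the second, which implies timelike geodesic completeness. We say that an observer \emph{reaches} an end if $s_*<\infty$ and $y$ tends to that end.

In what follows $C$ is a positive constant that may depend on the observer and change from line to line, and $f\asymp h$ means that $f/h$ lies between two such constants.

\subsection{Energy, angular momentum and static ends}\label{sec:static}

Let $E=-g(\xi,u)$, $J_i=g(K_i,u)$ and $L=|\vec J|$. The normalization of $u$ gives, for any observer,
\begin{equation}\label{norm}
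\dot y^2=E^2-A\gamma^2 , \qquad \gamma\equiv\sqrt{1+L^2/r^2} .
\end{equation}
If $X$ is a Killing field, the derivative of $g(X,u)$ is $g(X,\alpha)$. The vector $\alpha$ lies in the rest space of $u$, where the projection of $X$ has squared norm $g(X,X)+g(X,u)^2$. The generator of rotations about any axis has norm at most $r$. The Cauchy-Schwarz inequality therefore yields
\begin{equation}\label{basic}
|\dot E|\le k\sqrt{E^2-A} , \quad |\dot L|\le\Big|\frac{d\vec J}{ds}\Big|\le k\sqrt{L^2+r^2} .
\end{equation}
The motion need not be planar. Here and below, derivatives of locally Lipschitz functions such as $L$ are understood almost everywhere.

In the Appendix we deduce from (\ref{norm}) and (\ref{basic}) that \emph{an incomplete observer with finite fuel must reach an end}. Conversely, an observer that reaches an end other than a regular center has no endpoint, since $y$ is continuous on the spacetime. It is thus enough to study the ends one at a time.

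Static ends are settled by the argument of Ref.~\cite{CGL}. Where $A>0$ we have $E\neq0$ and $|\dot E|\le k|E|$. Starting from a value $E_0$ in the block,
\begin{equation}\label{CGL}
e^{-F}\le E/E_0\le e^{F} , \qquad \dot y^2+A\le E_0^2e^{2F} .
\end{equation}
If the end is reached with finite fuel, it must lie at finite $y$, and $A$ must be bounded near it. When these two conditions hold, a radial geodesic of large enough energy also reaches it. If the end is a regular center, then $\dot t=E/A$ is bounded and the observer has an endpoint there. Hence \emph{a static end gives rise to incomplete observers if and only if it lies at finite $y$, $A$ is bounded near it, and it is not a regular center.} This holds for all three notions of completeness, and we call such an end \emph{singular}.

\subsection{Cosmological ends and finite fuel}\label{sec:fuel}

Let $y_+$ be a cosmological end (for $y_-$, reverse the sign of $y$), and fix $y_0$ in the adjacent block. With $a=\sqrt{-A}$ and $dT=dy/a$ the metric takes the Kantowski-Sachs form
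\begin{equation}\label{KS}
g=-dT^2+a^2dt^2+r^2d\Omega^2 .
\end{equation}
By (\ref{norm}), an observer moving toward the end cannot turn back, and
\begin{equation}\label{W}
\dot y=W(y,E,L)\equiv\sqrt{E^2+a^2+\frac{a^2L^2}{r^2}} .
\end{equation}
Geodesics have constant $E$ and $L$. No timelike geodesic reaches the end if and only if
\begin{equation}\label{geo}
\int_{y_0}^{y_+}\frac{dy}{1+a+a/r}=\infty .
\end{equation}

Any two smooth functions $E(y)$ and $L(y)\geq0$ define an equatorial observer through $\dot y=W$, $\dot t=E/A$ and $\dot\varphi=L/r^2$. In the orthonormal frame of (\ref{KS}) the spatial components of its acceleration are, up to sign, $\dot E/a$ and $\dot L/r$. The third one vanishes by reflection symmetry, and the time component follows from $g(u,\alpha)=0$. Thus
\begin{equation}\label{kexact}
k^2=\frac{\dot E^2}{a^2}+\frac{\dot L^2}{r^2}-\frac{a^2}{W^2}\left(\frac{E\dot E}{a^2}+\frac{L\dot L}{r^2}\right)^2 ,
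\end{equation}
and in particular
\begin{equation}\label{cost}
k\le\frac{|\dot E|}{a}+\frac{|\dot L|}{r} .
\end{equation}

Momentum is therefore cheap to acquire when the corresponding scale factor is large, and it turns into a large velocity when that scale factor later shrinks. This suggests introducing the running maxima
\begin{equation}
\bar a(y)=\max_{[y_0,y]}a , \qquad \bar r(y)=\max_{[y_0,y]}r ,
\end{equation}
and the system
\begin{equation}\label{master}
\frac{d\mathcal E}{dy}=\frac{\bar a}{W(y,\mathcal E,\mathcal L)} , \qquad
\frac{d\mathcal L}{dy}=\frac{\bar r}{W(y,\mathcal E,\mathcal L)} ,
\end{equation}
with $\mathcal E(y_0)=\mathcal L(y_0)=0$. It describes a fictitious rocket that spends one unit of fuel on each momentum per unit of proper time, always at the best price seen so far.\footnote{Raising all variables at the same rate of cost is the idea behind the greedy algorithms for covering problems \cite{Greedy}, from which we borrow it.} The right-hand sides are continuous in $y$, smooth in the unknowns and bounded by $\bar a/a$ and $\bar r/a$. There is thus a unique solution on $[y_0,y_+)$, and we define
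\begin{equation}\label{S}
S=\int_{y_0}^{y_+}\frac{dy}{W(y,\mathcal E,\mathcal L)} .
\end{equation}
We shall now show that the end can be reached with finite fuel exactly when $S<\infty$.

Suppose first that $S<\infty$. Fix $q>1$, put $a_0=a(y_0)$, and let $y_n$ be the first point of $[y_0,y_+)$ at which $a=q^na_0$. If $a$ is unbounded then $y_n\to y_+$. Otherwise the sequence stops, and we append $y_+$ to it. Let $S_n$ be the contribution of $[y_n,y_{n+1})$ to (\ref{S}). Since $\bar a\le q^{n+1}a_0$ on that interval, $\mathcal E$ grows there by an amount
\begin{equation}
\Delta_n\le q^{n+1}a_0S_n .
\end{equation}
Choose disjoint intervals ending at the points $y_n$, so short that $a\ge q^{n-1}a_0$ on the $n$th one. Let $E(y)$ start at zero, increase smoothly by $\Delta_n$ on the $n$th interval, and be constant elsewhere. Then $E\ge\mathcal E$ on $[y_0,y_+)$ and
\begin{equation}
\int\frac{dE}{a}\le\sum_n\frac{\Delta_n}{q^{n-1}a_0}\le q^2S .
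\end{equation}
The same construction with $r$ in place of $a$ gives $L\ge\mathcal L$ with $\int dL/r\le q^2S$. Because $W$ increases with both momenta, the resulting observer goes from $y_0$ to the end in a proper time at most $S$. By (\ref{cost}), its fuel is at most $2q^2S$.

Suppose now that some observer reaches the end with $F<\infty$. Cutting it, or prolonging it backwards as a geodesic, we may assume that it starts at $y_0$, with $|E|/a=\sinh\eta_E$ and $L/r=\sinh\eta_L$. Since $\bar a\ge a$ is nondecreasing, Eq.~(\ref{basic}) shows that $\arsinh(|E|/\bar a)$ grows at a rate at most $k$, and likewise $\arsinh(L/\bar r)$. Hence
\begin{equation}\label{sinh}
\frac{|E|}{\bar a}\le\sinh[\eta_E+F(s)] , \quad \frac{L}{\bar r}\le\sinh[\eta_L+F(s)] .
\end{equation}
Inserting this back in (\ref{basic}) gives $|\dot E|/\bar a\le k\cosh[\eta_E+F(s)]$. The nondecreasing function $Q(y)=|E(y_0)|+\int_{y_0}^y|dE|$ therefore satisfies $Q\ge|E|$ and
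\begin{equation}\label{Q}
\frac{Q(y_0)}{a_0}+\int_{y_0}^{y_+}\frac{dQ}{\bar a}\le\sinh(\eta_E+F) .
\end{equation}

Let $B$ be the set of points where $\mathcal E<Q$, and let $G(y)$ be the integral of $d\mathcal E$ over $B\cap[y_0,y]$. We claim that $G\le Q$. This is trivial if $B\cap[y_0,y]$ is empty. Otherwise, calling $y'$ its supremum,
\begin{equation}
G(y)=G(y')\le\mathcal E(y')\le Q(y')\le Q(y) .
\end{equation}
The weight $w=1/\bar a$ is nonincreasing, so two integrations by parts give
\begin{align}
\int_{y_0}^yw\,dG&=w(y)G(y)+\int_{y_0}^yG\,|dw| \nonumber\\
&\le w(y)Q(y)+\int_{y_0}^yQ\,|dw| \nonumber\\
&=\frac{Q(y_0)}{a_0}+\int_{y_0}^yw\,dQ .
\end{align}
By (\ref{master}), the limit of the left-hand side as $y\to y_+$ is precisely the contribution of $B$ to $S$. By (\ref{Q}), this contribution is at most $\sinh(\eta_E+F)$.

The same reasoning applied to $L$ and $\bar r$ produces a set $B'$ that contributes at most $\sinh(\eta_L+F)$. Outside $B\cup B'$ we have $\mathcal E\ge|E|$ and $\mathcal L\ge L$, so the integrand of (\ref{S}) does not exceed $ds/dy$. Adding the three pieces,
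\begin{equation}\label{lower}
S\le s_*+\sinh(\eta_E+F)+\sinh(\eta_L+F)<\infty .
\end{equation}

Together with Sec.~\ref{sec:static}, this proves our main result: \emph{the spacetime is finite-fuel complete if and only if it has no singular static end and $S=\infty$ at every cosmological end.} In particular, the finiteness of $S$ depends neither on $y_0$ nor on the unit of length. No assumption on the asymptotic behavior of $a$ or $r$ has been made.

\subsection{Cosmological ends and bounded acceleration}\label{sec:ba}

The condition $S=\infty$ also excludes observers of bounded acceleration. For them an exact condition in closed form can be given when $r$ is monotonic on $[y_0,y_+)$, with $a$ still arbitrary. Define
\begin{equation}
\gamma_\ell=\sqrt{1+\ell^2/r^2} , \qquad Y_\ell(y)=\int_{y_0}^y\frac{dy'}{\gamma_\ell} ,
\end{equation}
and
\begin{equation}\label{tau}
\tau_\ell=\int_{y_0}^{y_+}\frac{dy}{\sqrt{Y_\ell^2+a^2\gamma_\ell^2}} .
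\end{equation}
For constant $L=\ell$, Eq.~(\ref{kexact}) reduces to $|dE/dy|=k/\gamma_\ell$, which is the master equation of Ref.~\cite{ORS}. Thus $\tau_\ell$ is the proper time of an observer with $E=Y_\ell$ and $k=1$. If $\tau_0$ or $\tau_1$ is finite, the end is reached with bounded acceleration.

Conversely, let an observer with bounded $k$ reach the end. We first show that $\gamma\asymp\gamma_\ell$ for $\ell=0$ or for $\ell=1$. If $r$ is nondecreasing, then $\bar r=r$ and (\ref{sinh}) bounds $L/r$, so $\ell=0$ works. If $r$ is nonincreasing, then $L$ is bounded by (\ref{sinh}) and has a limit by (\ref{basic}). When the limit is positive, $\ell=1$ works. When it is zero, we use that $|\dot L|\le k\sqrt{L^2+r(s)^2}$ at all times later than $s$. Integration from $s$ to $s_*$ gives $L(s)\le r(s)\sinh F$, so $\ell=0$ works again.

Next, Eq.~(\ref{basic}) gives $|\dot E|\le C(|E|+a)$, and Eq.~(\ref{W}) gives $a\,ds\le dy/\gamma$. Since $s_*<\infty$, Gronwall's inequality yields
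\begin{equation}
|E|\le C\left(1+\int_0^sa\,ds'\right)\le C(1+Y_\ell) .
\end{equation}
Away from $y_0$ we have $1\le CY_\ell$, so $\dot y\le C\sqrt{Y_\ell^2+a^2\gamma_\ell^2}$, and $\tau_\ell$ is finite.

We conclude that \emph{if $r$ is monotonic near each cosmological end, the spacetime is b.a.\ complete if and only if it has no singular static end and $\tau_0=\tau_1=\infty$ at every cosmological end.} Under this hypothesis two uniformly accelerated observers stand in for all the others.

The two criteria are different. Take $r=1$ and $a(T)=1$, except on the intervals $[n,n+16^{-n}]$, $n\ge1$, where $a$ rises smoothly to a plateau of height $4^n$ and returns. Then $Y_\ell\le T+C$, and the set where $a=1$ makes $\tau_0$ and $\tau_1$ diverge. Yet an observer that raises $E$ to $2^n$ on the $n$th plateau uses fuel at most $\sum2^{-n}$, and reaches the end in a time at most $\sum(16^{-n}+2^{-n})$.

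\section{Accelerated observers in geodesically complete spacetimes}\label{sec:III}

We now ask when geodesic completeness guarantees the two stronger notions. Static ends make no difference, so we consider a cosmological end satisfying (\ref{geo}).

\subsection{Geometries without growing oscillations}\label{sec:mono}

Assume that
\begin{equation}\label{tame}
\bar a\le C(1+a) , \qquad \bar r\le C(1+r) .
\end{equation}
This holds if each of $a$ and $r$ is either bounded or monotonic near the end. For an observer with finite fuel, Eq.~(\ref{sinh}) gives
\begin{equation}
\dot y\le C\left(\bar a+a+\frac{a\bar r}{r}\right)\le C\left(1+a+\frac ar\right) ,
\end{equation}
and by (\ref{geo}) the end is not reached. Hence \emph{if (\ref{tame}) holds at every cosmological end, timelike geodesic, b.a.\ and finite-fuel completeness are equivalent.}

For metrics that are smooth on $I$, this proves the conclusion of Ref.~\cite{Lima} on power laws and extends it to all observers with finite fuel. It covers asymptotically flat black holes with a regular center, black bounces \cite{SV}, and black holes whose interior expands to a de Sitter phase \cite{BF}.

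\subsection{The null convergence condition}\label{sec:NCC}

Let $H=d\ln a/dT=da/dy$ and $h=d\ln r/dT$. We first need an estimate that allows $a$ to oscillate. Suppose that $a$ is unbounded and $H\le H_m$, and consider an observer with finite fuel and bounded $L/r$ for which $y\to y_+$. On the set $R$ where $a=\bar a$, Eq.~(\ref{sinh}) gives $W\le Ca$. Moreover, $d\bar a/dy$ vanishes outside $R$ and is at most $H_m$ on it. Therefore
\begin{equation}\label{record}
s_*\ge\frac1C\int_R\frac{dy}{a}\ge\frac{1}{CH_m}\int\frac{d\bar a}{\bar a}=\infty .
\end{equation}

Assume now that $R_{\mu\nu}n^\mu n^\nu\ge0$ for all null vectors $n^\mu$ in the region $y\ge y_0$. For the radial and tangential null directions of (\ref{KS}) this reads, respectively,
\begin{align}
\frac{dh}{dT}&\le h(H-h) , \label{ncc1}\\
\frac{dH}{dT}+\frac{dh}{dT}&\le H(h-H)+\frac1{r^2} . \label{ncc2}
\end{align}
The first inequality is equivalent to $d^2r/dy^2\le0$. Condition (\ref{geo}) forces $y_+=\infty$, and a positive concave function on a half-line is nondecreasing. Thus $h\ge0$ and $\bar r=r$, so $L/r$ is bounded for every observer with finite fuel.

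To bound $H$, let $\Psi=H+2h+1/r$. Adding (\ref{ncc1}) and (\ref{ncc2}) we obtain
\begin{equation}
\frac{d\Psi}{dT}\le\frac1{r^2}-\frac hr-(H-h)^2 .
\end{equation}
Wherever $d\Psi/dT>0$ we must have $h<1/r$ and $|H-h|<1/r$, and hence
\begin{equation}
\Psi=(H-h)+3h+\frac1r<\frac5r\le\frac{5}{r(y_0)} .
\end{equation}
It follows that $H\le\Psi\le\max\{\Psi(y_0),5/r(y_0)\}$. If $a$ is unbounded we may apply (\ref{record}), and if it is bounded then (\ref{tame}) holds. In neither case is the end reached.

We have shown that \emph{if the null convergence condition holds near every cosmological end, timelike geodesic, b.a.\ and finite-fuel completeness are equivalent.} The condition may be violated elsewhere, for instance at a bounce.

\subsection{A regular black hole with incomplete observers}\label{sec:example}

Some hypothesis of this kind is needed, and bounded curvature invariants cannot replace it. Take the part $r\ge M$ of the Kruskal spacetime of mass $M$. In each of the two interiors write the metric as in (\ref{KS}), with $T$ growing away from the horizon. Continue $a$ and $r$ as smooth positive functions which are equal to $1$ near some $T_1$.

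Let $\chi$ be a smooth function with values in $[0,1]$ and compact support in $(0,1)$, equal to $1$ on $[1/3,2/3]$. Set $T_{n+1}=T_n+3n$, and on the $n$th \emph{pulse} $[T_n,T_{n+1}]$ define
\begin{align}
b_n(T)&=\exp\left[3n\,\chi\!\left(\frac{T-T_n}{3n}\right)\right] , \nonumber\\
(a,r)&=\begin{cases}(b_n,1) , & n\text{ even} ,\\ (1,b_n) , & n\text{ odd} .\end{cases}\label{pulses}
\end{align}
This is a smooth geometry of the form (\ref{metric}), with $I=\mathbb R$ and one simple horizon. We do not claim that it solves any particular field equations.

It passes the usual tests of regularity. First, $\int dT/a$ diverges, so the Kruskal coordinates cover the whole $(U,V)$ plane. As the spheres are compact, $U+V=0$ is a Cauchy surface.

Second, along a geodesic with affine parameter $\lambda$ and tangent of squared norm $-\epsilon$, where $\epsilon=0,\pm1$, we have for $T\ge T_1$
\begin{equation}
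\left(\frac{dT}{d\lambda}\right)^2=\epsilon+\frac{E^2}{a^2}+\frac{L^2}{r^2}\le1+E^2+L^2 .
\end{equation}
On a finite range of $\lambda$ the geodesic thus stays where $A$ and $1/r$ are bounded. Then $dy/d\lambda$ is bounded and $y$ has a finite limit. If this limit is not the horizon, $t$ and the angles converge too. If it is, the curve ends up as a Kruskal geodesic that does not approach $r=0$, which is extendible \cite{Kruskal}. All geodesics are therefore complete.

Third, the $j$th derivative of $\ln b_n$ is $(3n)^{1-j}\chi^{(j)}$, so $H$, $h$ and each of their $T$-derivatives are bounded on the pulses. The orthonormal components of the Riemann tensor of (\ref{KS}), and of its covariant derivatives, are polynomials in these quantities and $1/r$. The rest of the spacetime is either Schwarzschild with $r\ge M$ or has a compact range of $y$. Hence each polynomial curvature invariant, of any differential order, is bounded.

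Consider now any timelike geodesic that enters the black hole. Using a rotation and the reflection $t\to-t$ of the interior, we may take it to be equatorial, with $0\le E,L\le e^N$ for an integer $N$ as large as we wish. Let the observer follow it up to $T_N$. On the middle third of each pulse $n\ge N$, let it raise $E$ (for even $n$) or $L$ (for odd $n$) smoothly to the value $e^n$, at a rate of at most $2e^n$ per unit of $T$. It falls freely the rest of the time.

During the $n$th pulse both momenta are at most $e^n$, so $\dot T=W/a\le2e^n$. The engine is on only while the relevant scale factor equals $e^{3n}$. Eq.~(\ref{cost}) then gives
\begin{equation}
k\le4e^{-n}\ \text{ on pulse } n , \qquad F\le\sum_{n\ge N}e^{-2n} .
\end{equation}
On the other hand, for $n>N$ the momentum raised in the preceding pulse equals $e^{n-1}$, and its scale factor equals $1$ throughout the $n$th pulse. Thus $\dot T\ge e^{n-1}$, and the proper time left after $T_{N+1}$ is at most
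\begin{equation}
\sum_{n>N}3n\,e^{1-n}<\infty .
\end{equation}

So \emph{the black hole (\ref{pulses}) is globally hyperbolic, geodesically complete and has bounded curvature invariants, but it is b.a.\ incomplete.} Since $N$ is arbitrary, every freely infalling observer can switch to an incomplete path with as little acceleration and fuel as desired.

The tangential thrust is essential. Here $r\ge1$ on the pulses, $H$ is bounded and $a$ is unbounded, so (\ref{record}) shows that \emph{no observer with finite fuel and bounded angular momentum is incomplete}. In particular $\tau_0=\tau_1=\infty$. The monotonicity of $r$ therefore cannot be dropped in Sec.~\ref{sec:ba}, and a test restricted to constant $L$ would declare this spacetime regular.

\subsection{Wormholes of Born-Infeld gravity}

The first geometry studied in Ref.~\cite{ORS} is the electrovacuum solution of Eddington-inspired Born-Infeld gravity. It is asymptotically flat, with
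\begin{equation}
r^2=\frac{x^2+\sqrt{x^4+4r_c^4}}{2} , \qquad dy=\frac{dx}{1+r_c^4/r^4} ,
\end{equation}
and has a throat at $x=y=0$. The function $A$ is even and analytic for $y\ne0$. Its behavior at the throat depends on a charge-to-mass parameter $\delta_1$ with critical value $\delta_c$. For $\delta_1=\delta_c$ it is analytic there too. Otherwise $A\simeq c/|y|$, where $c$ has the sign of $\delta_1-\delta_c$. In all cases there are finitely many horizons.

If $\delta_1=\delta_c$, both ends are static and lie at infinite $y$. If $\delta_1>\delta_c$, the throat is a static end of the region $y>0$ at which $A$ is unbounded. In both cases Sec.~\ref{sec:static} gives finite-fuel completeness.

If $\delta_1<\delta_c$, the throat is a cosmological end at finite $y$, where the curvature diverges. The smooth region $y>0$ is then incomplete in all three senses. In Refs.~\cite{ORS15,ORS} worldlines are nevertheless continued to $y<0$, keeping the position and the momenta continuous. We can determine the range of validity of this prescription.

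For an observer approaching the throat with finite fuel, $\bar a\asymp a\asymp|y|^{-1/2}$. Eq.~(\ref{sinh}) gives $W\asymp a$, and hence $a\asymp(s_*-s)^{-1/3}$. Both $\dot t=E/A$ and $L/r^2$ are bounded, so the position has a limit, and so does $\vec J$ by (\ref{basic}). Since $|\dot E|\le Cka$, H\"older's inequality shows that $E$ has a finite limit whenever $\int k^pds<\infty$ for some $p>3/2$. This exponent is sharp. The observer with $L=0$ and $E=\ln\ln(1/|y|)$ has $k=|dE/dy|$, and
\begin{equation}
\int k^{3/2}ds\asymp\int_0\frac{dy}{y\,[\ln(1/y)]^{3/2}}<\infty ,
\end{equation}
although its energy diverges.

In particular, the prescription applies to every observer with bounded $k$. It remains to exclude infinitely many crossings in finite time. Choose $\delta$ such that $A<0$ for $0<|y|\le2\delta$, and let $D(s)$ be the total variation of $y$ accumulated in the region $|y|\ge\delta$, where $A$ is bounded. Between two passages through $|y|<\delta$ the observer must cross $\delta\le|y|\le2\delta$, so at most $1+D/\delta$ passages have begun. Each adds at most $2\delta$ to $\int a\,ds$, because $a\le|\dot y|$. Also $r_c\le r\le C(1+D)$. With $Z=1+|E|+L+D$, Eqs.~(\ref{norm}) and (\ref{basic}) now give
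\begin{equation}
D+L\le C+C\!\int_0^s\!Z\,ds' , \quad |E|\le C(1+D)+C\!\int_0^s\!Z\,ds' .
\end{equation}
By Gronwall's inequality $Z$ is bounded on finite intervals of $s$, and so is the number of passages. After the last one, Sec.~\ref{sec:static} shows that the observer has an endpoint, either in the smooth region or on the throat. With this prescription, all observers of bounded acceleration are therefore complete.

\subsection{Wormholes of quadratic $f(R)$ gravity}

In the second geometry of Ref.~\cite{ORS} one end is asymptotically flat and the other is a throat of radius $r_{\min}$ at $x=0$. The expansions given there imply
\begin{equation}
r-r_{\min}\asymp x^2 , \quad \left|\frac{dy}{dx}\right|\asymp x^{-2} , \quad A\asymp(r-r_{\min})^{-2} .
\end{equation}
Both ends are thus static and lie at infinite $y$, and the spacetime is finite-fuel complete. By (\ref{CGL}), getting close to the throat from given initial conditions in the adjacent block requires
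\begin{equation}
F\ge\ln\frac{1}{r-r_{\min}}-C .
\end{equation}
The crossing with unbounded acceleration contemplated in the Appendix of Ref.~\cite{ORS} would need an infinite amount of fuel.

\section{Conclusions and discussion}\label{sec:IV}

For static, spherically symmetric geometries with finitely many horizons, the completeness of all rockets with finite fuel is decided by inspecting the static ends and solving the system (\ref{master}) at the cosmological ones. The only way in which such a rocket can be incomplete when all timelike geodesics are complete is by acquiring momentum while a scale factor is large and exploiting it after a contraction. This mechanism is absent when the metric functions do not oscillate, and the null convergence condition prevents it from being effective. In those cases it suffices to check geodesics.

The black hole of Sec.~\ref{sec:example} shows that no such shortcut exists in general. Geodesic completeness, global hyperbolicity, bounded curvature invariants and the completeness of accelerated observers with constant angular momentum are together compatible with a singularity in the sense of Geroch.

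Two cases remain open within spherical symmetry. When $r$ is not monotonic near a cosmological end, we have for b.a.\ completeness a sufficient condition, $S=\infty$, and a necessary one, $\tau_0=\tau_1=\infty$, and our examples show that neither is exact. We have also not considered horizons that accumulate at an end. Finally, all observers have been treated as test bodies, and their backreaction would matter at the large boosts reached in Sec.~\ref{sec:example}.

\section*{Appendix: Observers near horizons}

Consider an observer with $s_*<\infty$ and $F<\infty$. We show that $y$ has a limit $y_*\in[y_-,y_+]$, and that the observer has an endpoint if $y_*\in I$. This is the statement used in Sec.~\ref{sec:static}.

In a block with $A<0$, Eq.~(\ref{norm}) gives $\dot y\ne0$. If the observer eventually stays in one such block, $y$ is monotonic and has a limit. Otherwise, after an initial stretch it avoids the blocks adjacent to cosmological ends, since it could not leave one after entering it. Then $A$ is bounded below along the curve, and $|\dot E|\le k(|E|+C)$ gives a bound $|E|\le E_m$. Wherever $A\ge0$ we have $|\dot y|\le E_m$.

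In the block adjacent to each static end fix a compact interval of $y$ of positive length. Crossing it takes a definite minimum time, so it is crossed only finitely often. The observer thus stays eventually either in a static block or in a compact subinterval of $I$. In the first case $|\dot y|\le E_m$. In the second, $r$, $1/r$ and $A$ are bounded, $L$ is bounded by (\ref{basic}), and $\dot y$ is bounded by (\ref{norm}). In both cases $y$ converges.

Assume now that $y_*\in I$. By (\ref{basic}), $E$ and $L$ are bounded and $E$ has a limit $E_*$. The angular speed $L/r^2$ is bounded, so the angles converge. If $A(y_*)\ne0$, then $\dot t=E/A$ is bounded and there is an endpoint. If $A(y_*)=0$ there are three cases.

Suppose that $E_*\ne0$. By (\ref{norm}), $\dot y\to\sigma E_*$ with $\sigma=\pm1$, so the observer eventually stays in one block. The coordinate $v=t-\sigma\int dy/A$ satisfies
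\begin{equation}
\dot v=\frac{E-\sigma\dot y}{A}=\frac{\gamma^2}{E+\sigma\dot y} ,
\end{equation}
which is bounded near $s_*$. By property (i) there is an endpoint on the horizon.

Suppose that $E_*=0$ and that the zero is not simple. Then $|A|\le C(y-y_*)^2$ nearby, and $\zeta=|E|+|y-y_*|$ obeys $|\dot\zeta|\le C(1+k)\zeta$ by (\ref{norm}) and (\ref{basic}). Since $1+k$ is integrable and $\zeta\to0$, Gronwall's inequality applied backwards from $s_*$ gives $\zeta=0$ on a final interval. This is impossible, because a timelike curve cannot lie in a horizon.

Suppose finally that $E_*=0$ and that the zero is simple. The observer eventually stays in one of the Kruskal regions of property (ii), and we may take it to be future directed. As $U$ and $V$ are strictly increasing, it eventually stays in one open quadrant. This cannot be a static quadrant, where (\ref{CGL}) keeps $E$ away from zero. Nor can it be $U,V>0$, where $UV$ increases and cannot tend to zero. Hence $U$ and $V$ are negative and increasing, so they converge and there is an endpoint.

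\end{document}
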